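# The extended Bloch group of an arbitrary field and the third homology of PGL₂

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

All groups are discrete, and homology is integral unless stated otherwise.

Neumann [N1, Theorem 2.6] constructed an isomorphism $\lambda_N:H_3(\mathrm{PGL}_2(\mathbb C))\to\widehat{\mathcal B}_N(\mathbb C)$ onto his extended Bloch group. Under it, the Cheeger–Chern–Simons class becomes the Rogers dilogarithm $\mathcal R$. We extend this isomorphism, and its companion for $K_3$, to general fields. No prime is inverted.

### Definitions

Let $R$ be a commutative ring. A *logarithm structure* on $R$ is a torsion-free abelian group $E$ with a surjective homomorphism $\exp:E\to R^*$. The free abelian group $\mathbb Z[R^*]$ is a functorial choice.

A *flattening* is a pair $(e,f)\in E^2$ with $\exp e+\exp f=1$. The group $\widehat P=\widehat P(R,E)$ is generated by the flattenings $[e,f]$. It has a relation $\sum_{i=0}^4(-1)^i[e_i,f_i]=0$ for any five flattenings satisfying
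$$
\begin{gathered}
e_2=e_1-e_0,\qquad e_3=e_1-e_0-f_1+f_0,\qquad f_3=f_2-f_1,\\
e_4=f_0-f_1,\qquad f_4=f_2-f_1+e_0 .
\end{gathered}\tag{1}
$$
Let $\widetilde\Lambda^2E=(E\otimes E)/\langle a\otimes b+b\otimes a\rangle$, and write $a\circ b$ for the class of $a\otimes b$. The formula $\nu[e,f]=e\circ f$ respects the relations. The *extended Bloch group* is
$$\widehat B=\widehat B(R,E)=\ker(\nu:\widehat P\to\widetilde\Lambda^2E).$$
For a field with $\ker(\exp)\cong\mathbb Z$, this is Zickert's definition [Z1]. For $R=E=\mathbb C$ it is the "more extended" Bloch group of [N1, §8]. As usual, $K_3^{\rm ind}=\operatorname{coker}(K_3^M\to K_3)$.

### The best previous results

* Goette and Zickert [GZ], following Dupont and Zickert [DZ], proved $\widehat B(\mathbb C,\mathbb C)\cong H_3(\mathrm{SL}_2(\mathbb C))$.
* Zickert [Z1] proved $\widehat B\cong K_3^{\rm ind}(F)$ for number fields. His theorem also covers subfields of $\mathbb C$ with finitely many roots of unity and with $F^*$ free modulo torsion; see [Z2, §1].
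* For general fields, Suslin [S] and Hutchinson [H] describe $K_3^{\rm ind}$ as an extension of the classical Bloch group by a torsion group. Mirzaii [Mi] does this for a class of local rings that includes local domains with large residue field.
* Mirzaii and Torres Pérez [MT] proved $H_3(\mathrm{PGL}_2(F))[\frac12]\cong K_3^{\rm ind}(F)[\frac12]$. Integrally, they obtain a Bloch–Wigner sequence that is exact up to a group killed by $4$, with finer results for special fields.
* Let $M$ be a closed oriented hyperbolic 3-manifold with invariant trace field $k$. Neumann and Yang [NY, §1] asked whether its Bloch invariant $\beta(M)$ comes from the Bloch group of $k$ integrally. Neumann [N1, §16] reported numerical evidence that even the extended invariant $\hat\beta(M)$ is defined over $k$. Neumann and Zickert proved that $2\beta(M)$ is defined over $k$ ([N2, Theorem 2.7], [Z1, Theorem 1.2]).

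### New results

**Theorem A.** *Let $R$ be any commutative local ring with infinite residue field, and let $E$ be any logarithm structure on $R$. There is a natural exact sequence*
$$0\to K_3^{\rm ind}(R)\to\widehat P(R,E)\xrightarrow{\ \nu\ }\widetilde\Lambda^2E\to K_2(R)\to0 .$$
*In particular, $\widehat B(R,E)\cong K_3^{\rm ind}(R)$. The same holds for $R=\mathbb F_q$ with $q\ge4$ and $E=\mathbb Z$.*

The ring may have any characteristic and may have nilpotents. The two omitted fields are true exceptions: for $\mathbb F_2$ and $\mathbb F_3$ there are no relations (1), so $\widehat P$ is torsion-free, whereas $K_3(\mathbb F_q)=\mathbb Z/(q^2-1)$.

For $F\subset\mathbb C$, let $\widehat{\mathcal B}_N(\mathbb C)_F$ be the group of elements of $\widehat{\mathcal B}_N(\mathbb C)$ that can be written as $\sum n_i[z_i;p_i,q_i]$ with all $z_i\in F$. This is the image of Neumann's extended Bloch group of $F$.

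**Theorem B.** *For every infinite field $F$ there is a natural isomorphism*
$$(\alpha,\det{}_*):H_3(\mathrm{PGL}_2(F))\xrightarrow{\ \cong\ }2K_3^{\rm ind}(F)\oplus H_3(F^*/F^{*2}).$$
*Here $2K_3^{\rm ind}(F)$ is the subgroup of doubles, and $\alpha$ is defined in §5. If $F\subset\mathbb C$, then Neumann's map gives an isomorphism*
$$(\lambda_N,\det{}_*):H_3(\mathrm{PGL}_2(F))\xrightarrow{\ \cong\ }\widehat{\mathcal B}_N(\mathbb C)_F\oplus H_3(F^*/F^{*2}).$$

Neumann's isomorphism is the case $F=\mathbb C$. If $F^*/F^{*2}$ has dimension $r$ over $\mathbb F_2$, the second summand is an $\mathbb F_2$-vector space of dimension $r+\binom r2+\binom r3$.

**Theorem C.** *Let $M$ be a closed oriented hyperbolic 3-manifold with invariant trace field $k$. Its fundamental class in $H_3(\mathrm{PGL}_2(\mathbb C))$ comes from $H_3(\mathrm{PGL}_2(k))$. Consequently $\hat\beta(M)=\sum n_j[z_j;p_j,q_j]$ with $n_j\in\mathbb Z$ and $z_j\in k$, and*
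$$i(\mathrm{vol}+i\,\mathrm{cs})(M)=\sum n_j\mathcal R(z_j;p_j,q_j)\pmod{\pi^2}.$$

This confirms Neumann's observation and answers the question of Neumann and Yang.

### Method

The spectral sequence of §2 is modelled on those of Dupont–Sah [DS] and Suslin [S]. Flattenings built from logarithms of determinants come from [DZ]. The flag cocycle of §3, and a version of the cochain $\omega_2$ of §2, come from [Z1]; see also [GTZ].

The new device is to let a copy of $E$ rescale each vector together with its logarithms. The tori in the stabilizers then become torsion-free, and $\widehat P$ appears directly in the spectral sequence. No regulator is needed to control torsion.

## 1. Conventions and quoted results

Let $E$ be torsion-free and put $V=E/2E$. Reduction to free groups of finite rank shows that $H_n(E)=\Lambda^nE$ is torsion-free, that $\Lambda^n$ preserves inclusions of such groups, and that
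$$0\to V\xrightarrow{a\mapsto a\circ a}\widetilde\Lambda^2E\to\Lambda^2E\to0$$
is exact. Put $\widehat B^+=\ker(\widehat P\to\Lambda^2E)$. Then $\nu$ restricts to a map $\widehat B^+\to V$ with kernel $\widehat B$.

For commuting group elements, $x_1\wedge\dots\wedge x_n$ denotes the image of the fundamental class of $\mathbb Z^n$.

If a group $\Gamma$ acts on an acyclic semi-simplicial set, an invariant 3-cocycle defines a homomorphism on $H_3(\Gamma)$. This construction is natural for equivariant maps, and it vanishes on coboundaries of invariant cochains.

We use the following results. In (Q1) and (Q2), $R$ is local with infinite residue field.

**(Q1)** (Nesterenko–Suslin [NS].)

* The inclusion of the diagonal subgroup into the upper triangular subgroup of $\mathrm{GL}_2(R)$ is a homology isomorphism.
* The map $H_i(\mathrm{GL}_{n-1}(R))\to H_i(\mathrm{GL}_n(R))$ is bijective for $i<n$. For $i=n$, its cokernel is generated by products $x_1\wedge\dots\wedge x_n$ of diagonal matrices.
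* Matsumoto's presentation holds for $K_2(R)=H_2(\mathrm{SL}(R))$. In particular, this group is generated by products $x\wedge y$ of diagonal matrices.

**(Q2)** (Suslin [S, Corollary 5.2].) The Hurewicz map $h:K_3(R)\to H_3(\mathrm{SL}(R))$ is onto, with kernel $\{-1\}\cdot K_2(R)$. Hence $K_3^{\rm ind}(R)=H_3(\mathrm{SL}(R))/h(K_3^M(R))$.

**(Q3)** (Merkurjev–Suslin [MS], Levine [L].) On fields, $K_3^{\rm ind}$ is injective under extension and satisfies Galois descent. In characteristic $2$ it is uniquely 2-divisible. In other characteristics, the elements killed by $4$ form the cyclic group $H^0(F,\mu_4^{\otimes2})\cong\mathbb Z/4$, and there is a natural exact sequence
$$0\to K_3^{\rm ind}(F)/2\xrightarrow{\ j\ }F^*/F^{*2}\xrightarrow{\{-1,\,\cdot\,\}}K_2(F).$$

**(Q4)** (Bloch–Wigner; see [DS] and [H, Theorem 4.3].) For an algebraically closed field of characteristic not $2$, the diagonal embedding $\mu_4\to\mathrm{SL}_2$ is injective on $H_3$. The same then holds for $\{\pm1\}\to\mathrm{SL}_2$.

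## 2. Rank two

Until §3.4, $R$ is local with infinite residue field. Put
$$G_n=\{(g,d)\in\mathrm{GL}_n(R)\times E:\det g=\exp d\},\qquad G=G_2 .$$
The homomorphism $E^n\to G_n$, $(a_i)\mapsto(\operatorname{diag}(\exp a_i),\sum a_i)$, has as image all pairs with $g$ diagonal. Let $D_n\subset H_3(G_n)$ be the image of $H_3(E^n)$.

Let $Z=\{(\exp(t)I,2t)\}\cong E$, a central subgroup of $G$, and put $S=G/Z$. We write $\det$ also for the maps $G\to E$ and $S\to V$ given by $d$. Both have kernel $\mathrm{SL}_2(R)$. Put
$$w=\left(\begin{pmatrix}0&-1\\1&0\end{pmatrix},0\right)\in G.$$

### 2.1. Configurations

Let $X_p$ be the set of data $(v_0,\dots,v_p;(c_{ij})_{i<j})$, where the $v_i\in R^2$ are unimodular, $c_{ij}\in E$, and $\exp c_{ij}=\det(v_i,v_j)$. The group $\Gamma_p=G\times E^{p+1}$ acts on $X_p$: the element $(g,d;a_0,\dots,a_p)$ acts by
$$v_i\mapsto\exp(-a_i)gv_i,\qquad c_{ij}\mapsto c_{ij}+d-a_i-a_j.\tag{2}$$
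The face maps of $X_\bullet$ and $\Gamma_\bullet$ omit an index.

For any family $(c_{ij})$ in $E$ on four ordered indices, put
$$\phi(c)=(c_{03}+c_{12}-c_{02}-c_{13},\ \ c_{01}+c_{23}-c_{02}-c_{13}).$$
Substitution shows that, **for any family on five indices, the values of $\phi$ on its five faces satisfy (1).**

Let $T=E^2$, let $\Delta\subset T$ be the diagonal, and let $\sigma$ interchange the two coordinates.

**Lemma 1.** *For $p=0,1,2$, the group $\Gamma_p$ is transitive on $X_p$, with stabilizers $R\rtimes T$, $T$ and $\Delta$ respectively. The map $\phi$ identifies $\Gamma_3\backslash X_3$ with the set of flattenings. The boundaries of 4-simplices are exactly the defining relations of $\widehat P$.*

*Proof.* Let $b_1,b_2$ be the standard basis. The action on $X_0$ is transitive. The stabilizer of $b_1$ consists of the $(g,d;a)$ with $g$ upper triangular and with diagonal $(\exp a,\exp(d-a))$. This is $R\rtimes T$, with coordinates $(a,d-a)$ on $T$.

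Let $p\ge1$. A family $(c_{ij})$ comes from $X_p$ exactly when the units $z_{ij}=\exp c_{ij}$ satisfy the Plücker relations. Indeed, one can then take $v_0=(1,0)$, $v_1=(0,z_{01})$ and $v_j=(-z_{1j}/z_{01},z_{0j})$. The vectors are unique up to a unique element of $\mathrm{SL}_2(R)$. The Plücker relations say precisely that $\phi$ is a flattening on every four indices.

Orbits and stabilizers can therefore be read off from the equations $u_{ij}=d-a_i-a_j$, where $u_{ij}=c'_{ij}-c_{ij}$.

* For $p=1$ they are always solvable. The homogeneous solutions are given by arbitrary $(a_0,a_1)\in T$.
* For $p=2$, take $a_0=u_{12}$, $a_1=u_{02}$, $a_2=u_{01}$ and $d=\sum a_i$. The homogeneous solutions have $a_0=a_1=a_2$ and $d=2a_0$.
* For $p=3$, solve on the face $012$ and choose $a_3$ to match $u_{03}$. This shows that the equations are solvable exactly when $\phi(u)=0$.

Every flattening $(e,f)$ occurs: take $c_{03}=e$, $c_{01}=f$, and the other entries zero.

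Finally, given five flattenings satisfying (1), take
$$c_{14}=e_0,\quad c_{12}=f_0,\quad c_{04}=e_1,\quad c_{02}=f_1,\quad c_{01}=f_2+e_0,$$
and the other entries zero. The faces of this family give the prescribed flattenings. ∎

### 2.2. The spectral sequence

Let $\bar N=E\rtimes\langle\tau\rangle$, where $\tau$ has infinite order and acts by $-1$. Map $\bar N$ to $S$ by $u\mapsto(\operatorname{diag}(\exp u,1),u)$ and $\tau\mapsto w$.

**Proposition 2.** *There are natural, compatible surjections*
$$\lambda:H_3(G)\to\widehat B,\qquad\lambda:H_3(S)\to\widehat B^+ .$$
*The first is defined by the invariant cocycle $\phi$ on $X_\bullet$, and its kernel is $D_2$. The kernel of the second is the image of $H_3(\bar N)$. Moreover, $H_2(S)$ is a quotient of $\Lambda^2E$.*

*Proof.* **Step 1: a double complex.** Put $C_{p,q}=\mathbb Z[X_p\times\Gamma_p^q]$. Let $\partial'$ be the alternating sum of the face maps in $p$. Let $\partial''$ be the bar differential of the action, so that
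$$\partial''(x;\gamma)=\gamma x-x,\qquad\partial''(x;\gamma,\gamma')=(\gamma x;\gamma')-(x;\gamma'\gamma)+(x;\gamma).$$
Row $q$ has basis $G^q\times X_p\times(E^q)^{p+1}$. It is a resolution of $\mathbb Z[G^q]$, by the following cone argument.

Fix a set-theoretic section $\log$ of $\exp$. Given finitely many simplices, choose a vector whose reduction modulo the maximal ideal is independent of the reduction of each of their vectors. This is possible because the residue field is infinite. Prefix this vector, give it the label $0\in E^q$, and apply $\log$ to the new determinants. This operation contracts the given simplices and their faces.

The total complex therefore computes $H_*(G)$. Filtering by $p$ gives a spectral sequence
$$\mathcal E^1_{p,q}=H_q(\Gamma_p;\mathbb Z[X_p])\ \Longrightarrow\ H_{p+q}(G).$$

The central elements $(\exp(t)I,2t;t,\dots,t)$ act trivially on $X_p$. Dividing $\Gamma_p$ by them gives a second spectral sequence, which receives a map from the first. It converges to $H_*(S)$: a set-theoretic section $S\to G$ identifies the quotient of $\Gamma_p$ with $S\times E^{p+1}$, compatibly with faces, so the same cone argument applies. In this version $\Delta$ is replaced by $0$. The group $T$ is replaced by $T/\Delta\cong E$, via $(x,y)\mapsto x-y$, and $\sigma$ becomes $-1$.

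**Step 2: the first differentials.** The groups $T\subset R\rtimes T$ are central extensions, with the same kernel, of the diagonal and upper triangular subgroups of $\mathrm{GL}_2(R)$. By (Q1), their inclusion is a homology isomorphism. Lemma 1 now gives
$$\mathcal E^1_{0,q}=\mathcal E^1_{1,q}=\Lambda^qT,\qquad\mathcal E^1_{2,q}=\Lambda^q\Delta .$$
Since $wb_1=b_2$, the differential $d^1_{1,q}$ is $\sigma-1$. Since $\Delta$ is central, $d^1_{2,q}$ is $1-1+1$ times the inclusion. Also $d^1_{3,0}=0$. Thus, in both spectral sequences,
$$\mathcal E^2_{1,1}=\mathcal E^2_{2,1}=\mathcal E^2_{2,0}=0,\qquad\mathcal E^3_{3,0}=\widehat P .$$
The term $\mathcal E^3_{0,2}$ is $(\Lambda^2T)_\sigma$ for $G$, and $\Lambda^2E$ for $S$. This proves the assertion about $H_2(S)$.

Define $\lambda$ to be the edge map to $\widehat P$. Its image is the kernel of $d^3:\widehat P\to\mathcal E^3_{0,2}$. Restricting to the subcomplex where all $a_i=0$ shows that, for $G$, it is the map defined by $\phi$.

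**Step 3: the differential $d^3$.** Define cochains with values in $\widetilde\Lambda^2E$ as follows, where primes mark the coordinates of $\gamma'$:
$$
\begin{aligned}
\omega_0(x;\gamma,\gamma')&=a_0'\circ(d-a_0)&&\text{on }C_{0,2},\\
\omega_1(x;\gamma)&=(a_1-a_0)\circ(c_{01}-a_0)&&\text{on }C_{1,1},\\
\omega_2(x)&=(c_{01}-c_{02})\circ(c_{12}-c_{02})&&\text{on }C_{2,0}.
\end{aligned}
$$
They satisfy
$$\omega_0\partial'=\omega_1\partial'',\qquad\omega_1\partial'=\omega_2\partial'',\qquad\omega_2\partial'=\nu\phi.\tag{3}$$
Both sides of the first identity equal $a_1'\circ(d-a_1)-a_0'\circ(d-a_0)$. Both sides of the second equal $(m+s)\circ(n+t)-m\circ n$, where
$$m=c_{01}-c_{02},\quad n=c_{12}-c_{02},\quad s=a_2-a_1,\quad t=a_0-a_1.$$
The second identity implies that $\omega_2\partial'$ is $\Gamma_3$-invariant. So for the third we may take $c_{03}=e$, $c_{01}=f$, and the other entries zero. The value is then $-e\circ e+(f-e)\circ(-e)=e\circ f$.

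Write $\Lambda^2T=\Lambda^2E\oplus(E\otimes E)\oplus\Lambda^2E$. The involution $\sigma$ exchanges the outer summands and sends $a\otimes b$ to $-b\otimes a$. The cocycle $\omega_0$ vanishes on the outer summands and sends $a\otimes b$ to $\pm a\circ b$. Hence
$$(\det{}_*,\omega_0):(\Lambda^2T)_\sigma\to\Lambda^2E\oplus\widetilde\Lambda^2E$$
is an isomorphism. Its first component kills the image of $d^3$, because it factors through $H_2(G)$.

For $x\in X_3$, choose chains with $\partial'x=\partial''\xi_1$ and $\partial'\xi_1=\partial''\xi_2$. Up to a universal sign, $d^3x$ is represented by $\partial'\xi_2$. By (3), $\omega_0(\partial'\xi_2)=\nu\phi(x)$. Therefore
$$d^3[e,f]=\pm\big((e,0)\wedge(0,f)-(e,0)\wedge(f,0)\big),$$
and $\ker d^3=\widehat B$ for $G$. For $S$ the formula becomes $d^3[e,f]=\mp2\,e\wedge f$. Its kernel is $\widehat B^+$, since $\Lambda^2E$ is torsion-free.

**Step 4: the kernel.** Since $\mathcal E^2_{2,1}=0$, the kernel of $\lambda$ is the image of $H_3$ of the columns $p\le1$. By Step 2, these columns compute the homology of the mapping torus of $\sigma$ on $BT$. That space classifies $N=T\rtimes_\sigma\langle\tau\rangle$. Its map to $BG$ is induced by $T\to G$ and $\tau\mapsto w$. For $S$, the same description gives $\bar N$, as asserted.

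For $G$, consider the Wang sequence
$$\Lambda^3T\to H_3(N)\to(\Lambda^2T)^\sigma\to0 .$$
Every antisymmetric tensor in $E\otimes E$ is a sum of tensors $a\otimes b-b\otimes a$. Hence $(\Lambda^2T)^\sigma=(1+\sigma)\Lambda^2T$. The class $x\wedge y\wedge\tau^2$ maps to $\pm(1+\sigma)(x\wedge y)$. Thus these classes and $\Lambda^3T$ generate $H_3(N)$. Since $w^2$ is diagonal, the image of $H_3(N)$ is exactly $D_2$. ∎

## 3. Proof of Theorem A

### 3.1. Stability

Each $G_n$ is a central extension of $\mathrm{GL}_n(R)$ by $\ker(\exp)$. By (Q1) and the relative Hochschild–Serre spectral sequence,
$$H_i(G_n,G_{n-1})=0\ \ (i<n),\qquad H_n(G_n,G_{n-1})\cong H_n(\mathrm{GL}_n(R),\mathrm{GL}_{n-1}(R)).$$
The last group is generated by the image of $H_n(E^n)$. The long exact sequences therefore give
$$H_3(G_3)=\operatorname{im}H_3(G_2)+D_3,\qquad H_3(G_3)\cong H_3(G_\infty).\tag{4}$$
By trilinearity, $D_\infty$ is generated by products of three elements each supported in one coordinate. Conjugation by signed permutation matrices moves these into $G_3$. So the isomorphism in (4) takes $D_3$ onto $D_\infty$.

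### 3.2. Extension to rank three

Embed $G_2\times E$ in $G_3$ by $(g,d,a)\mapsto(\operatorname{diag}(g,\exp a),d+a)$, modulo the evident central kernel.

**Lemma 3.** *There is a homomorphism $\Psi:H_3(G_3)\to\widehat P$ whose pullback to $H_3(G_2\times E)$ is $\lambda\circ\mathrm{pr}_{1*}$.*

*Proof.* A list of vectors in $R^3$ is in general position if any three or fewer of them have independent reductions. Let $X'_p$ consist of the lists $(v_0,v_0',\dots,v_p,v_p')$ in general position, together with a logarithm of each $3\times3$ minor. Columns are always taken in the order of the list. An element $(g,d)\in G_3$ acts by applying $g$ and adding $d$ to all logarithms.

Define $X''_p$ in the same way, with the third basis vector $v_*$ placed at the start of each list. Face maps never omit $v_*$. The group $G_2\times E$ acts on $X''_p$ through $G_3$, except that it fixes $v_*$ and adds only $d$ to the logarithms involving $v_*$.

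Both semi-simplicial sets are acyclic, by the cone argument. Forgetting $v_*$ gives an equivariant map $X''\to X'$. Projecting the $v_i$ along $v_*$, and retaining the logarithms of $\det(v_*,v_i,v_j)$, gives an equivariant map $X''\to X$.

Order the indices as $*<0<1<\cdots$. Let $J$ be a set of four indices and let $i$ be an index, excluding the case $i=*\in J$. Put $y_j=v_j$ for $j\ne i$, and put $y_i=v_i'$ if $i\in J$. For $j,k\in J$, let $c_{jk}$ be the logarithm attached to the triple $\{v_i,y_j,y_k\}$, and define
$$[i|J]=\phi(c).$$
This is a flattening. Indeed, after changing the signs of the $y_j$ that precede $v_i$, the $\exp c_{jk}$ are the pairwise determinants of the $y_j$ in $R^3/Rv_i$. It is invariant under the group actions, because they change $c$ as in (2).

For $J=\{j_0<\dots<j_4\}$ we have, in $\widehat P$,
$$\sum_k(-1)^k[i\,|\,J\setminus j_k]=0\quad(i\in J,\ i\ne*),\qquad\sum_k(-1)^k[j_k\,|\,J\setminus j_k]=0.\tag{5}$$
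The first is the five-term relation for the family $(c_{jk})$ on $J$. The second is the five-term relation for the family whose $(j,k)$ entry is the logarithm attached to $\{v_l:l\in J\setminus\{j,k\}\}$. Here we use that $\phi$ is unchanged when each pair in a four-element set is replaced by its complement.

For a four-element set $J$, put $\Phi(J)=\sum_{i\in J,\,i\ne*}[i|J]$. For a five-element set, (5) gives
$$\sum_k(-1)^k\Phi(J\setminus j_k)=-\sum_{j_k\ne*}(-1)^k[j_k\,|\,J\setminus j_k]=\begin{cases}0,&*\notin J,\\ [\,*\,|\,J\setminus *\,],&*\in J.\end{cases}$$
By the first case, $\Phi(0123)$ is a $G_3$-invariant cocycle on $X'$. Let $\Psi$ be the homomorphism it defines. By the second case, its pullback to $X''$ differs from $[\,*\,|\,0123]$ by the coboundary of the invariant cochain $\Phi(*012)$. Finally, $[\,*\,|\,0123]$ is the pullback of $\phi$ from $X$. ∎

The map $E^3\to G_3$ factors through $G_2\times E$, so $\Psi(D_3)=\lambda(D_2)=0$. The map $H_3(G_2)/D_2\to H_3(G_3)/D_3$ is onto by (4). Its composite with $\Psi$ is $\lambda$, which is injective on $H_3(G_2)/D_2$. Hence
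$$\widehat B\cong H_3(G_2)/D_2\cong H_3(G_\infty)/D_\infty.\tag{6}$$

### 3.3. Identification with $K_3^{\rm ind}$

Write $\mathrm{SL}=\mathrm{SL}(R)$. Let $D\subset H_3(\mathrm{SL})$ be generated by the products $x\wedge y\wedge z$ of diagonal matrices.

**Lemma 4.** *$D=h(K_3^M(R))$.*

*Proof.* Let $\mathbb T=(S^1)^3$. Representations of $\mathbb Z^3$ over $R$ have classes in the ring $[\mathbb T,\mathbb Z\times B\mathrm{GL}(R)^+]$, compatibly with sums and tensor products. The character with values $a_1,a_2,a_3$ has class $\prod_i(1+\ell_i(a_i))$. Here $\ell_i(a)$ is the pullback of $a\in K_1(R)$ from the $i$-th circle.

Let $Q$ be the subgroup generated by the products $\ell_i(a)\ell_j(b)$ with $i<j$, and the products $\ell_1(a)\ell_2(b)\ell_3(c)$. The reduced class of a diagonal representation in $\mathrm{SL}$ lies in $Q$, since its linear terms cancel. Conversely, each generator of $Q$ is a virtual sum of characters with rank zero and trivial determinant. It is thus a difference of two diagonal representations in $\mathrm{SL}$. So the reduced classes of these representations generate $Q$, which is a subgroup of $[\mathbb T,B\mathrm{SL}^+]$.

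The map $[\mathbb T,B\mathrm{SL}^+]\to H_3(\mathrm{SL})$, $f\mapsto f_*[\mathbb T]$, is additive. Indeed, every mixed term in the diagonal of $[\mathbb T]$ has a factor of degree one, and $H_1(\mathrm{SL})=0$. The image of $Q$ is therefore $D$.

A double product factors through $S^2$, so it maps to zero. A triple product is the pullback of $\pm\{a,b,c\}$ along a degree-one map $\mathbb T\to S^3$, so it maps to $\pm h\{a,b,c\}$. ∎

The shift $g\mapsto\operatorname{diag}(1,g)$ induces the identity on $H_*(\mathrm{SL})$, since on each $\mathrm{SL}_n$ it is conjugate to the inclusion. Comparing extensions of $E$, we see that
$$\mathrm{SL}\times E\to G_\infty,\qquad(g,d)\mapsto(\operatorname{diag}(\exp d,g),d),$$
is a homology isomorphism. Thus
$$H_3(G_\infty)=H_3(\mathrm{SL})\oplus(K_2(R)\otimes E)\oplus\Lambda^3E.$$
By (Q1), $D_\infty$ contains the last two summands, as well as $D$. On the other hand, the homomorphism $G_\infty\to\mathrm{SL}$, $(g,d)\mapsto\operatorname{diag}(\exp(-d),g)$, induces the identity on $H_3(\mathrm{SL})$ and takes $D_\infty$ into $D$. Consequently
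$$H_3(G_\infty)/D_\infty\cong H_3(\mathrm{SL})/D=K_3^{\rm ind}(R).$$
With (6), this gives the natural isomorphism $\widehat B\cong K_3^{\rm ind}(R)$. Under it, the restriction of $\lambda$ to $H_3(\mathrm{SL}_2(R))$ is the usual stabilization map.

It remains to find the cokernel of $\nu$. For $l\in\ker(\exp)$ we have $\nu([e,f+l]-[e,f])=e\circ l$. The elements $e$ occurring in flattenings generate $E$, since they form the complement of a proper subgroup. Hence
$$\operatorname{coker}\nu=\widetilde\Lambda^2R^*/\langle z\circ(1-z)\rangle=K_2(R).$$
This computation of the cokernel also applies to $\mathbb F_q$ with $q\ge4$.

### 3.4. Finite fields

Let $F=\mathbb F_q$ with $q\ge4$, and let $E=\mathbb Z$. Zickert [Z1, §3] gives an exact sequence $\tilde\mu_F\to\widehat B\to B(F)\to0$. Here $B(F)$ is Suslin's Bloch group, and $\tilde\mu_F$ has order $2(q-1)$ for odd $q$ and $q-1$ for even $q$. By [H, Corollary 7.5],
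$$|\tilde\mu_F|\,|B(F)|=|K_3(F)|=q^2-1.$$
So $|\widehat B|\le q^2-1$.

Give an algebraic closure $\bar F$ the logarithm structure $E\oplus\mathbb Z[\bar F^*]$. The case already proved gives a map $\widehat B\to K_3^{\rm ind}(\bar F)$. By the bound on $|\widehat B|$, it suffices to show that the image contains $K_3(F)$. The map $H_3(\mathrm{SL}_2(F))\to K_3(F)$ is onto [H, §3]. So it suffices to define $\lambda:H_3(\mathrm{SL}_2(F))\to\widehat B$ compatibly with $\lambda$ over $\bar F$.

For a set $L$ of $n$ lines in $F^2$, let $U(L)$ be the augmented chain complex of tuples of nonzero vectors on distinct lines of $L$. We show by induction on $n$ that it is exact in degrees $\le n-2$.

Fix $\ell\in L$. Let $U_k$ be spanned by the tuples in which $\ell$ is absent or occurs in a position $\le k$, with positions numbered from $0$. For $k\ge0$, the quotient $U_k/U_{k-1}$ is a sum of complexes $U(L')$ with $|L'|=n-k-1$, shifted by $k+1$. It is therefore exact in degrees $\le n-2$. In those degrees, $U_{-1}\to U(L)$ is thus onto on homology. It is also null-homotopic, by prefixing a vector on $\ell$. This proves the claim.

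Take all $q+1\ge5$ lines. The complex is then exact in degrees $\le3$, which suffices for an invariant 3-cocycle to define a map on $H_3(\mathrm{SL}_2(F))$. Put $c_{ij}=\log\det(v_i,v_j)$ for a fixed section $\log$, and use the cocycle $\phi$. The resulting map lands in $\widehat B$ by the last identity of (3), because $\omega_2$ is $\mathrm{SL}_2$-invariant. It is compatible with $\lambda$ over $\bar F$ by naturality. This completes the proof of Theorem A. ∎

## 4. The third homology of $S$

From now on $R=F$ is an infinite field. In this section $E$ is arbitrary.

Choose an ordered basis of $V=E/2E$, with coordinate functions $\epsilon_i$. By the Künneth formula, the positive-degree homology of $V$ is killed by $2$. Hence $H_3(V)$ is the kernel of the mod 2 Bockstein on $H_3(V;\mathbb F_2)$. For finite $V$, its dual is the space of cubic forms in the $\epsilon_i$ modulo the forms $\epsilon_i^2\epsilon_j+\epsilon_i\epsilon_j^2$. Passing to direct limits, the functionals
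$$\epsilon_i^3,\qquad\epsilon_i^2\epsilon_j\ \ (i<j),\qquad\epsilon_i\epsilon_j\epsilon_k\ \ (i<j<k)\tag{7}$$
are coordinates on $H_3(V)$.

Cubing is additive modulo the forms above. So there is a natural surjection $\operatorname{cub}:H_3(V)\to V$, defined by $\epsilon(\operatorname{cub}y)=\langle\epsilon^3,y\rangle$ for all $\epsilon:V\to\mathbb F_2$.

**Proposition 5.** *For $\lambda:H_3(S)\to\widehat B^+$ the following hold.*

(a) *$\det_*$ maps $\ker\lambda$ isomorphically onto $\ker(\operatorname{cub})$.*

(b) *$\operatorname{cub}(\det_*x)=\nu(\lambda x)$ for all $x\in H_3(S)$.*

*Proof.* (a) By Proposition 2, $\ker\lambda$ is the image of $H_3(\bar N)$. Let $I\subset\ker\lambda$ be the image of $\Lambda^3E$. Since $\tau$ acts on $\Lambda^3E$ by $-1$, the group $I$ is a quotient of $\Lambda^3V$.

Let $Y$ be the mapping torus of $-1$ on the 2-torus. A pair $u,v\in E$ defines a map $\pi_1Y\to\bar N$, and hence a class $m(u,v)\in\ker\lambda$. The Wang sequence gives a surjection
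$$\Lambda^2E\to(\ker\lambda)/I,\qquad u\wedge v\mapsto m(u,v).$$
It kills $2\Lambda^2E$, because $u\wedge v\wedge\tau^2$ maps into $I$.

Lift the basis of $V$ to elements $u_i\in E$. We have shown that every element of $\ker\lambda$ is a sum of distinct classes from the list
$$m(u_i,u_j)\ \ (i<j),\qquad u_i\wedge u_j\wedge u_k\ \ (i<j<k).$$
It suffices to show that their images form a basis of $\ker(\operatorname{cub})$.

Of the coordinates (7), only $\epsilon_i\epsilon_j\epsilon_k$ is nonzero on $u_i\wedge u_j\wedge u_k$.

For $m(u_i,u_j)$, let $x,y\in H^1(Y;\mathbb F_2)$ be the pullbacks of $\epsilon_i,\epsilon_j$, and let $t$ be the class pulled back from the base circle. Each of $x,y$ is pulled back from a Klein bottle with orientation class $t$. Hence $x^3=y^3=0$ and $x^2=tx$. Then $x^2y=txy\ne0$, since $t$ is dual to the fibre. So the only nonzero coordinate is $\epsilon_i^2\epsilon_j$. This proves (a).

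(b) We first show that the two sides vanish simultaneously.

If $\nu\lambda x=0$, then $x\in\operatorname{im}H_3(G)+\ker\lambda$ by Proposition 2. The map $\operatorname{cub}\circ\det_*$ vanishes on $\ker\lambda$ by (a). It vanishes on the image of $H_3(G)$ because there $\det_*$ factors through $\Lambda^3E$.

Conversely, suppose $\operatorname{cub}(\det_*x)=0$. By (a), we may change $x$ by an element of $\ker\lambda$ so that $\det_*x=0$. Compare the Hochschild–Serre spectral sequences of the central extensions
$$Z\to G\to S\qquad\text{and}\qquad2E\to E\to V.$$
We have $Z\cong2E$. Also $H_1(S)\cong V$, because $\mathrm{SL}_2(F)$ is perfect. Naturality therefore gives $d^2x=0$. No nonzero differential hits $H_2(Z)$, since the composite $H_2(Z)\to H_2(G)\to H_2(E)$ is injective. So $d^3x=0$, and $x$ comes from $H_3(G)$. Thus $\nu\lambda x=0$.

Now suppose both sides are nonzero, and lift $\nu\lambda x$ to $u\in E$. Choosing a square root of $\exp u$ makes
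$$E'=(E+\mathbb Z\tfrac u2)\oplus\mathbb Z[\bar F^*]$$
a logarithm structure on an algebraic closure $\bar F$. The kernel of $V\to E'/2E'$ is $\{0,\nu\lambda x\}$. Simultaneous vanishing for $(\bar F,E')$ shows that $\operatorname{cub}(\det_*x)$ lies in this kernel. Being nonzero, it equals $\nu\lambda x$. ∎

## 5. Proof of Theorem B

Let $\bar F$ be an algebraic closure, of characteristic exponent $p$. The group $\bar F^*$ is the sum of $\mathbb Q/\mathbb Z[1/p]$ and a rational vector space. So it has a logarithm structure $\bar E$ that is a rational vector space, with $\ker(\exp)\cong\mathbb Z[1/p]$. For subfields of $\mathbb C$, we use the ordinary exponential.

Take $E=\exp^{-1}(F^*)$. Since $\exp$ maps $\frac12\ker(\exp)$ onto $\{\pm1\}$, we have $V=F^*/F^{*2}$. The map $(g,d)\mapsto\exp(-d/2)g$ identifies $S$ with the preimage of $\mathrm{PGL}_2(F)$ in $\mathrm{SL}_2(\bar F)$. Let $\pi:S\to\mathrm{PGL}_2(F)$ be the projection. On both groups, $\det$ denotes the map to $V$.

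Put $K=K_3^{\rm ind}(F)$ and $\bar K=K_3^{\rm ind}(\bar F)$, so that $K\subset\bar K$. Since $\bar E/2\bar E=0$, Proposition 5 and Theorem A show that stabilization identifies $H_3(\mathrm{SL}_2(\bar F))$ with $\bar K$. Let
$$\iota:\widehat B^+(F,E)\to\widehat B(\bar F,\bar E)=\bar K$$
be the natural map. It restricts to the inclusion on $\widehat B=K$, and $\iota\lambda$ is induced by the inclusion $S\subset\mathrm{SL}_2(\bar F)$.

For $a\in F^*$, let $t_a\in H_3(\mathrm{PGL}_2(F))$ be the image of the generator of $H_3(\mathbb Z/2)$ under the involution $\left(\begin{smallmatrix}0&-a\\1&0\end{smallmatrix}\right)$. Its conjugacy class depends only on the square class of $a$. The element $r_a=t_a-t_1$ vanishes over $\bar F$, and
$$\operatorname{cub}(\det{}_*r_a)=a\in V.\tag{8}$$

### 5.1. Halving classes

Assume in §§5.1–5.2 that the characteristic is not $2$. Put $\frac12K=\{z\in\bar K:2z\in K\}$.

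**Proposition 6.** *The map $\iota$ is an isomorphism from $\widehat B^+$ onto $\frac12K$.*

*Proof.* The image lies in $\frac12K$ because $2\widehat B^+\subset\widehat B$.

Let $\kappa$ be the element of order two in $\bar K$. For $s\in\operatorname{Aut}(\bar F/F)$, define $\epsilon_s:V\to\mathbb F_2$ by $s\sqrt a=(-1)^{\epsilon_s(a)}\sqrt a$. On $S$, the automorphism $s$ acts as multiplication by the character $(-1)^{\epsilon_s\circ\det}$.

The group $\mathrm{SL}_2(\bar F)$ is perfect, and its $H_2$ is divisible by Proposition 2. Hence
$$H_3(\mathrm{SL}_2(\bar F)\times\{\pm1\})=\bar K\oplus H_3(\{\pm1\}).$$
By (Q4), multiplication sends the generator of the last summand to $\kappa$. For $x\in H_3(S)$, it follows that $s$ changes $\iota\lambda x$ by $\langle\epsilon_s^3,\det_*x\rangle\kappa$. Proposition 5(b) and the surjectivity of $\lambda$ now give
$$s(\iota\xi)-\iota\xi=\epsilon_s(\nu\xi)\,\kappa\qquad(\xi\in\widehat B^+).\tag{9}$$
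If $\iota\xi=0$, then (9) gives $\nu\xi=0$. So $\xi\in K$, and hence $\xi=0$. This proves injectivity.

Let $z\in\frac12K$. By (Q3), $K_3^{\rm ind}$ of the separable closure is 2-divisible and contains $\kappa$, so it contains $z$. By Kummer theory, there is a unique $a\in V$ with $sz-z=\epsilon_s(a)\kappa$ for all $s$. For a finite separable extension $F'/F$, (Q3) gives
$$a\text{ is a square in }F'\iff z\in K_3^{\rm ind}(F')\iff j(2z)\text{ is a square in }F'.$$
Thus $a=j(2z)$, and so $\{a,a\}=\{-1,a\}=0$ in $K_2(F)$.

By exactness in Theorem A, there is $\xi\in\widehat B^+$ with $\nu\xi=a$. By (9), $z-\iota\xi$ is Galois invariant. It therefore lies in $K=\iota(\widehat B)$. ∎

### 5.2. Passage to $\mathrm{PGL}_2$

Let $\eta\in H^2(\mathrm{PGL}_2(F);\mathbb F_2)$ classify the central extension $\pi$. Consider the Serre spectral sequence of
$$BS\to B\mathrm{PGL}_2(F)\to K(\mathbb Z/2,2).$$
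The homology of the base in degrees $1,2,3,4$ is $0,\ \mathbb Z/2,\ 0,\ \mathbb Z/4$.

Over $\bar F$, the fibre has $H_1=0$ and divisible $H_2$. Hence $\pi_*:\bar K\to H_3(\mathrm{PGL}_2(\bar F))$ is onto, and its kernel has order at most $4$.

The subgroup $\langle w\rangle\cong\mathbb Z/4$ is conjugate to $\mu_4$ over $\bar F$. By (Q3) and (Q4), $H_3(\langle w\rangle)$ maps isomorphically onto the 4-torsion subgroup $\bar K[4]$. It is killed by $\pi_*$, because the surjection $\mathbb Z/4\to\mathbb Z/2$ induces zero on $H_3$. So the kernel is exactly $\bar K[4]$.

Since $\bar K$ is 2-divisible, there is a unique isomorphism
$$\alpha:H_3(\mathrm{PGL}_2(\bar F))\to\bar K\qquad\text{with}\qquad\alpha\pi_*=4 .$$
We also write $\alpha$ for its composite with the map from $H_3(\mathrm{PGL}_2(F))$. It is natural in the field.

Over $F$, the cokernel of $\pi_*$ is the term $\mathcal E^\infty_{2,1}$. Map the fibration by $(\eta,\det)$ to the trivial fibration $K(\mathbb Z/2,2)\times BV$. This is an isomorphism on $\mathcal E^2_{2,1}=V$. It follows that the cokernel of $\pi_*$ injects into $H_1(\mathrm{PGL}_2(F);\mathbb F_2)=V$ by $y\mapsto\eta\cap y$.

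The involution defining $t_a$ lifts to an element of order four in $S$, so $\eta\cap r_a=a$. Every class therefore has the form
$$y=\pi_*x+r_a,\qquad x\in H_3(S),\ a\in V.\tag{10}$$

**Surjectivity.** By (10) and Proposition 6, the image of $\alpha$ is $4\cdot\frac12K=2K$. The kernel of $\alpha$ contains $\pi_*(\ker\lambda)$ and all the $r_a$. By Proposition 5(a) and (8), $\det_*$ maps this kernel onto $H_3(V)$. So the image of $(\alpha,\det_*)$ is $2K\oplus H_3(V)$.

**Injectivity.** Suppose that $y$ in (10) satisfies $\alpha y=0$ and $\det_*y=0$. Then $\iota\lambda x$ lies in $\bar K[4]$, which is contained in $K$ by (Q3). Proposition 6 gives $\lambda x\in\widehat B$. Hence $\operatorname{cub}(\det_*x)=0$, and (8) shows that $a$ is trivial. Thus $y=\pi_*x$ and $\det_*x=0$.

Choose $x'$ in the image of $H_3(\langle w\rangle)$ with $\iota\lambda x'=\iota\lambda x$. Then $x-x'$ is killed by both $\lambda$ and $\det_*$, so $x=x'$ by Proposition 5(a). Therefore $y=\pi_*x'=0$.

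### 5.3. Characteristic two

Here $\pi$ is an isomorphism, and we again put $\alpha=4\iota\lambda$. The groups $K$ and $\bar K$ are uniquely 2-divisible, and $2\widehat B^+\subset K\subset\widehat B^+$. So $\alpha$ has image $K=2K$. As above, $\det_*$ maps $\ker\alpha$ onto $H_3(V)$.

Suppose $\alpha x=0$ and $\det_*x=0$. Proposition 5(b) gives $\lambda x\in K$, so $\lambda x=0$. Proposition 5(a) then gives $x=0$. This proves the first assertion of Theorem B in all characteristics.

### 5.4. Subfields of $\mathbb C$

Let $F\subset\mathbb C$. By (Q3) and the naturality of $\alpha$, the map $H_3(\mathrm{PGL}_2(\bar F))\to H_3(\mathrm{PGL}_2(\mathbb C))$ is injective. By Neumann's theorem, $\lambda_N$ and $\alpha$ therefore have the same kernel on $H_3(\mathrm{PGL}_2(F))$. It remains to show that the image of $\lambda_N$ is $\widehat{\mathcal B}_N(\mathbb C)_F$.

Let $\rho$ be the map to Neumann's extended pre-Bloch group of $\mathbb C$ given by
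$$\rho[\log z+2m\pi i,\ \log(1-z)+2n\pi i]=[z;2m,-2n].$$
The $\mathrm{SL}_2$ and $\mathrm{PSL}_2$ constructions are compatible: $\rho\lambda=\lambda_N\pi_*$ on $H_3(\mathrm{SL}_2(\mathbb C))$ [DZ, GZ]. By (10), the image in question is thus $\rho(\widehat B^+(F,E))$. Since $\Lambda^2E$ injects into $\Lambda^2\mathbb C$, this equals
$$\rho(\widehat P(F,E))\cap\widehat{\mathcal B}_N(\mathbb C).$$

So it suffices to show that $\rho(\widehat P(F,E))$ contains $[z;m,n]$ for all $z\in F\setminus\{0,1\}$ and all integers $m,n$. Let $\chi(z)=[z;0,1]-[z;0,0]$ be Neumann's homomorphism. Changing $m$ or $n$ by one changes $[z;m,n]$ by $\pm\chi(1-z)$ or $\pm\chi(z)$ [N1, proof of Proposition 7.4]. We need only show that $\chi(z)\in\rho(\widehat P(F,E))$.

Replacing $z$ by $z^{-1}$ if necessary, assume $\operatorname{Im}z\ge0$. For $\operatorname{Im}z>0$, [N1, Proposition 13.1] gives $[z;0,0]+[z^{-1};0,1]=0$. Equivalently,
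$$\chi(z)=[z;0,0]+[z^{-1};0,0].$$
This also holds for real $z$, read as a limit from above. Indeed, the difference of the two sides vanishes in the classical pre-Bloch group, so it lies in $\chi(\mathbb C^*)$. The map $\mathcal R$ is injective on that subgroup [N1, Proposition 7.4], and it vanishes on the difference by continuity. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

We prove a more general statement.

**Proposition 7.** *Let $A$ be a quaternion algebra over a field $k$ of characteristic zero. The image of $H_3(A^*/k^*)$ in $H_3(\mathrm{PGL}_2(\bar k))$ is contained in the image of $H_3(\mathrm{PGL}_2(k))$.*

*Proof.* Let $y\in H_3(A^*/k^*)$. For every splitting field $F$ of $A$, we obtain a class $y_F\in H_3(\mathrm{PGL}_2(F))$. By the Skolem–Noether theorem, it is independent of the splitting. In particular, $z=\alpha(y_{\bar k})$ is Galois invariant. So $z\in K_3^{\rm ind}(k)$ by (Q3).

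Now take $F$ to be the function field of the conic of $A$. It splits $A$, and $k$ is algebraically closed in $F$. By naturality and injectivity under field extension, the image of $z$ in $K_3^{\rm ind}(F)$ is $\alpha(y_F)$. By Theorem B, this is a double. Hence $j(z)$ becomes a square in $F$, and so it is already a square in $k$.

By (Q3), $z\in2K_3^{\rm ind}(k)$. By Theorem B, $z=\alpha(y')$ for some $y'\in H_3(\mathrm{PGL}_2(k))$. Since $\alpha$ is injective over $\bar k$, the class $y'$ maps to $y_{\bar k}$. ∎

Let $M=\mathbb H^3/\Gamma$, and let $A\subset M_2(\mathbb C)$ be its invariant quaternion algebra. This is the $k$-algebra generated by the squares of the lifts of elements of $\Gamma$ to $\mathrm{SL}_2(\mathbb C)$; see [N2, §2.1]. The group $\Gamma$ normalizes $A$, and $A$ spans $M_2(\mathbb C)$. By Skolem–Noether, $\Gamma\subset A^*/k^*$. Proposition 7 now gives the first assertion of Theorem C.

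By §5.4, $\hat\beta(M)=\rho(\xi)$ for some $\xi\in\widehat B^+(k,E)$. This is the required expression for $\hat\beta(M)$, and all $p_j,q_j$ in it are even. Applying $\mathcal R$ gives the formula for volume and Chern–Simons invariant, by [N1, Theorem 2.6].

Finally, forgetting the logarithms in $\xi$ gives a sum $\sum n_j[z_j]$ with $\sum n_j\,z_j\wedge(1-z_j)=0$ in $\Lambda^2k^*$. This is an element of the Bloch group of $k$, as defined in [NY] or [N1], and it maps to $\beta(M)$. ∎
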